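\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Submodular Functions under Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a submodular function can lose when a random set is only $k$-wise independent. For monotone functions on $n$ elements and every $2\le k\le n$, the worst-case ratio between the best distribution with given marginals and a $k$-wise independent one is $\Theta\big((n/(k\ln(2n/k)))^{1/3}\big)$. The reciprocal of this quantity is the optimal balance of contention resolution on matroids with $k$-wise independent priors. Previous constructions, for $k=2$, established a loss at most logarithmic in $n$. Finally, we show that every unbiased pairwise independent set attains an $\Omega(1/\sqrt{\log n})$ fraction of the maximum of a nonnegative submodular function, matching an impossibility result of Chekuri, Ueltzen and Vondr\'ak.
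\end{abstract}

\section{Introduction}

\noindent Independence is often more than we can afford. An auctioneer may be able to check that any two bidders behave independently, but not that a thousand do. An algorithm may have enough random bits to make any $k$ of its choices independent, but not all of them. In both cases, the payoff is frequently a submodular function of a random set.

With full independence, such payoffs are within a constant factor of the natural benchmarks. With pairwise independence, they need not be. We identify the size of the loss, up to constant factors.

\subsection{The Model}

\noindent There are $n$ elements, and a submodular function $f$ assigns a value to each set of elements. A random set $R$ contains element $i$ with probability $x_i$. We know only that any $k$ elements enter $R$ independently, and we ask how small $\E f(R)$ can be.

We consider two benchmarks. When $f$ is monotone, the benchmark is the largest expected value of any random set with marginals $x$. We call the worst-case ratio of this benchmark to $\E f(R)$ the \emph{independence gap}, denoted $\Gamma(n,k)$. When $f$ is nonnegative but not necessarily monotone, we take all marginals to be $1/2$, and the benchmark is $\max_S f(S)$. Under full independence the two ratios are $e/(e-1)$ and $4$.

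\subsection{Our Contribution}

\noindent Section~\ref{sec:model} presents the model and shows that a $k$-wise independent set of expected size $O(k)$ loses only a constant factor.

Section~\ref{sec:gap} determines the independence gap. Writing $N=n/k$, we show that
\[
\Gamma(n,k)=\Theta\left(\Big(\frac{N}{\ln (2N)}\Big)^{1/3}\right)\qquad\text{for all }2\le k\le n .
\]
The lower bound is attained by a matroid rank function. The upper bound holds for all monotone submodular functions and all marginals. Its main step hides a random subsample of $R$ inside a union of copies of $R$, in such a way that the union has little value and reveals little information about $R$.

Section~\ref{sec:unconstrained} turns to non-monotone functions. We show that every pairwise independent set with marginals $1/2$ satisfies $\E f(R)\ge \max_S f(S)/(144\sqrt{\ln n})$. By a result of \cite{CUV26}, this is the right order, and it remains so under $k$-wise independence for each fixed $k$.

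\subsection{Implications}

\noindent The results bear on three questions.

First, they settle the optimal balance of $k$-wise independent contention resolution on $n$-element matroids, which is $\Theta(1/\Gamma(n,k))$. Our positive result here is existential and concerns offline schemes.

Second, they show how slowly additional independence helps. The gap is polynomial in $n$ whenever $k\le n^{1-\epsilon}$, and it is bounded only if $k=\Omega(n)$.

Third, they give small universal families. There is a fixed list of $O(\log n)$ sets on which every nonnegative submodular function attains an $\Omega(1/\sqrt{\log n})$ fraction of its maximum. We do not know whether a list of this length can do better.

\subsection{Related Literature}

\noindent The correlation gap of $e/(e-1)$ under full independence is due to \cite{CCPV07} and \cite{ADSY12}. \cite{CVZ14} connect it to contention resolution, and \cite{Dughmi20} extends the connection to correlated priors.

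One branch of the literature examines stochastic selection with pairwise independent priors. \cite{CGLW21} obtain constant guarantees for selecting a single element, and \cite{GHKL24} do so for uniform, laminar, graphic and regular matroids, among others. \cite{R26} compares the benchmark with the \emph{best} pairwise independent distribution, whereas our concern is the worst.

The paper closest to Section~\ref{sec:gap} is \cite{DKP24}. They show that the optimal pairwise independent balance on matroids of rank $d$ is $\Theta(1/d)$, and remark that their construction does not directly extend to $k>2$. Their hard matroids have more than $2^d$ elements, so the loss they establish is at most logarithmic in $n$. In the other direction, a loss of $O(\sqrt n\log n)$ can be extracted from the approximation theorem of \cite{GHIM09}, whose approximants are coverage functions. Theorem~\ref{thm:gap} closes the range between these bounds.

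A second branch examines unconstrained maximization. \cite{FMV11} show that a uniformly random set attains a quarter of the maximum. \cite{CUV26} show that $k$-wise independence, for fixed $k$, may attain only an $O(1/\sqrt{\log n})$ fraction. They also give a universal family of logarithmic size with factor $\Omega(1/\log n)$, by an argument that applies to any list of sets separating all pairs, and one of size $n^{o(1)}$ with factor $\Omega(\log\log n/\log n)$. Corollary~\ref{cor:universal} improves both. \cite{AUV26} attain $1/4-\epsilon$ with a family of polynomial size, using a Gaussian comparison inequality.

We borrow several tools. The matroid in our lower bound is a version of the construction of \cite{BH18}. The correction of approximate to exact independence is in the spirit of \cite{AGM03} and \cite{AH11}. Planting a set and redrawing it from the posterior is familiar from work on the spread lemma \citep{ALWZ21,MNSZ22}. The proof of Theorem~\ref{thm:unconstrained} uses Gaussian interpolation, as \cite{AUV26} do, with a Stein kernel in place of a covariance, as in \cite{NPV14}.

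\section{The Model}\label{sec:model}

We first fix notation and define the gap. We then treat sparse random sets, to which the later arguments reduce.

\subsection{Submodular Functions and Random Sets}

A function $f:2^{[n]}\to\mathbb R$ is \emph{submodular} if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$. We write $f(S\mid A)=f(S\cup A)-f(A)$. For $x\in[0,1]^n$ we write $|x|=\sum_i x_i$ and $x(A)=\sum_{i\in A}x_i$, and $x|_A$ is the vector obtained by setting the coordinates outside $A$ to zero. Logarithms and entropies are natural. Throughout,
\[
2\le k\le n,\qquad N=n/k,\qquad h=\lfloor k/2\rfloor\ge k/3 .
\]

\begin{definition}[$k$-wise independence]
A random set $R\subseteq[n]$ is $k$-wise independent with marginals $x$ if $\Pr[A\subseteq R]=\prod_{i\in A}x_i$ whenever $|A|\le k$.
\end{definition}

To \emph{thin} $R$ is to retain each of its elements independently, with a probability that may depend on the element. Thinning preserves $k$-wise independence, as does intersecting independent copies.

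\subsection{The Independence Gap}

Until Section~\ref{sec:unconstrained}, $f$ is monotone and submodular, with $f(\emptyset)=0$. Adding a positive constant to $f$ would only reduce the ratios we consider.

\begin{definition}[Independence gap]
Let $f^+(x)$ be the maximum of $\E f(S)$ over random sets $S$ with marginals $x$. The independence gap $\Gamma(n,k)$ is the supremum of $f^+(x)/\E f(R)$ over all $f$, all $x$, and all $k$-wise independent $R$ with marginals $x$ and $\E f(R)>0$.
\end{definition}

If $\E f(R)=0$, then $f^+(x)=0$ as well. We use four facts, the first three of which follow directly from the definition.
\begin{enumerate}
\item[(F1)] $f^+$ is monotone, and $f^+(\theta x)\ge\theta f^+(x)$ for $\theta\in[0,1]$.
\item[(F2)] If the sets $E_j$ partition $[n]$, then $f^+(x)\le\sum_j f^+(x|_{E_j})$. In particular, $f^+(x)\le\sum_i x_if(i)$.
\item[(F3)] For any $A$, the function $g=f(\cdot\mid A)$ is monotone and submodular, with $g\le f$ and $f^+(x)\le f(A)+g^+(x)$.
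\item[(F4)] If $Y$ is fully independent with marginals $x$, then $\E f(Y)\ge(1-1/e)f^+(x)$ \citep{CCPV07,ADSY12}.
\end{enumerate}

The following example shows that the gap is polynomial, though it does not yet give the right exponent.

\begin{example}[Lines in a plane]
{\em Let $q\ge3$ be prime, and let the elements be the $n=q^2$ points of $\mathbb F_q^2$. The zero set $R$ of a uniformly random affine function is pairwise independent with marginals $1/q$. It is a line or empty, except with probability $q^{-3}$.

Let $d$ be maximal subject to $r=(d+1)(d+2)/2\le q$, and let $f(S)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $d$. This is the rank function of a matroid of rank $r$. A random translate of a base has marginals $r/q^2\le1/q$, so $f^+(x)\ge r$. Each line has rank at most $d+1$, so $\E f(R)\le d+2$. The ratio is at least $(d+1)/2=\Omega(n^{1/4})$.
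\hfill\rule{.1in}{.1in}}
\end{example}

\subsection{Sparse Random Sets}

A $k$-wise independent set whose expected size is well below $k$ resembles a fully independent one. The following lemma is proved in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $Q$ be $k$-wise independent with marginals $y$, where $|y|\le k/100$ and $y_i\le1/2$ for all $i$. Let $\pi(A)=\prod_{i\in A}y_i\prod_{i\notin A}(1-y_i)$. Then $\Pr[Q=A]\ge\pi(A)/2$ if $|A|\le h$, and $\Pr[Q=A]\le2\pi(A)$ if $|A|\le h+1$.
\end{lemma}

\begin{proposition}\label{prop:base}
If $R$ is $k$-wise independent with marginals $x$, then
\[
f^+(x)\le400\,(1+|x|/k)\,\E f(R).
\]
\end{proposition}

\begin{proof}
Thin $R$ at rate $\theta=1/(2+100|x|/k)$, and let $Y$ be fully independent with marginals $y=\theta x$. By monotonicity and Lemma~\ref{lem:sparse},
\[
\E f(R)\ge\tfrac12\,\E\big[f(Y)\,\one_{|Y|\le h}\big].
\]
Write $f(Y)=\sum_{i\in Y}f(i\mid Y\cap[i-1])$. Given $i\in Y$, both $f(i\mid Y\cap[i-1])$ and $\one_{|Y|\le h}$ are nonincreasing in $Y\setminus\{i\}$, and so are positively correlated by Harris's inequality. By Markov's inequality, $\Pr[|Y|\le h\mid i\in Y]\ge1-|y|/h\ge0.97$. Hence $\E f(R)\ge0.48\,\E f(Y)\ge0.3\,\theta f^+(x)$, by (F4) and (F1).
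\end{proof}

\section{The Order of the Independence Gap}\label{sec:gap}

Our main result is the following.

\begin{theorem}[Independence gap]\label{thm:gap}
There are absolute constants $c,C>0$ such that for all $2\le k\le n$,
\[
c\Big(\frac{N}{\ln(2N)}\Big)^{1/3}\le\Gamma(n,k)\le C\Big(\frac{N}{\ln(2N)}\Big)^{1/3}.
\]
The lower bound holds with $f$ the rank function of a matroid and $x$ in its matroid polytope.
\end{theorem}

Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:large} and~\ref{sec:small} bound the gap for large and small marginals, and Section~\ref{sec:combine} combines these bounds. Section~\ref{sec:crs} applies the theorem to contention resolution.

\subsection{A Matroid with a Large Gap}\label{sec:lower}

We concentrate a $k$-wise independent distribution on a family of blocks with little overlap, and then give every block low rank. Take $N$ larger than an absolute constant, and set
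\[
\ell=\lceil56k\ln N\rceil,\quad r=\lfloor(\ell^2n/120)^{1/3}\rfloor,\quad p=r/n,\quad s=\lceil2r/\ell\rceil,\quad M=\lceil N^{6k}\rceil .
\]
Then $\ell\le r\le n/2$. Given sets $A_1,\dots,A_M$ and $J\subseteq[M]$, write $A(J)=\bigcup_{j\in J}A_j$. Appendix~\ref{app:blocks} shows that random blocks have the following properties.

\begin{lemma}\label{lem:blocks}
There exist sets $A_1,\dots,A_M\subseteq[n]$ such that:
\begin{enumerate}
\item $|A_j|\le2r$ for all $j$.
\item $\sum_{j\in J}|A_j|-|A(J)|\le\ell|J|/2$ whenever $|J|\le2s$.
\item Some $k$-wise independent set $R$, with all marginals $p$, is one of the $A_j$ with probability at least $1-1/N$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:lower}
There is a matroid on $[n]$ whose polytope contains $p\one$ and whose rank function $\rho$ satisfies $\E\rho(R)\le2\ell$.
\end{proposition}

\begin{proof}
Define
\[
\psi(S,J)=|S\cup A(J)|-\sum_{j\in J}(|A_j|-\ell),\qquad
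\rho(S)=\min\Big\{r,\ \min_{|J|\le2s}\psi(S,J)\Big\}.
\]
By property 2, for $|J|\le 2s$,
\begin{equation}\label{eq:psi}
\psi(S,J)\ge|S\setminus A(J)|+\ell|J|/2 .
\end{equation}
Thus $\rho$ is integer-valued, $\rho(\emptyset)=0$, and adding an element raises $\rho$ by $0$ or $1$.

We next check submodularity on a pair $S,S'$. If $\rho(S)=r$, then $\rho(S\cup S')=r$ and $\rho(S\cap S')\le\rho(S')$, as required, and likewise if $\rho(S')=r$. Otherwise, \eqref{eq:psi} shows that the minimizers $J,J'$ for $S,S'$ have size less than $2r/\ell\le s$. Hence $J\cup J'$ and $J\cap J'$ are admissible. Since $\psi$ is a coverage function of the pair $(S,J)$ minus a modular function,
\[
\rho(S)+\rho(S')\ge\psi(S\cup S',J\cup J')+\psi(S\cap S',J\cap J')\ge\rho(S\cup S')+\rho(S\cap S').
\]
So $\rho$ is the rank function of a matroid.

By property 1 and $r^3\le \ell^2n/120$, we have $p\,|A(J)|\le2r^2|J|/n\le\ell|J|/2$. With \eqref{eq:psi} and $r=pn$, this gives $\rho(S)\ge p|S|$ for all $S$, so $p\one$ lies in the matroid polytope. Finally, $\rho(A_j)\le\psi(A_j,\{j\})=\ell$, and property 3 gives $\E\rho(R)\le\ell+r/N\le\ell+k\le2\ell$.
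\end{proof}

A point of the matroid polytope is the marginal vector of a random independent set, so $\rho^+(p\one)\ge r$. Hence $\Gamma(n,k)\ge r/(2\ell)=\Omega((N/\ln N)^{1/3})$. For bounded $N$, the free matroid gives $\Gamma(n,k)\ge1$. This proves the lower bound in Theorem~\ref{thm:gap}.

\subsection{Large Marginals}\label{sec:large}

When marginals are large, we pass to an intersection of copies of $R$, which is sparse enough for Proposition~\ref{prop:base}. Contracting a few other copies makes the value of this intersection small.

\begin{proposition}\label{prop:large}
Let $R$ be $k$-wise independent with marginals $x_i\in\{0,p\}$, where $p>0$. For every integer $m\ge2$,
\[
f^+(x)\le(2m+400)\,\big(p^{1-m}+pN\big)^{1/m}\,\E f(R).
\]
\end{proposition}

\begin{proof}
Let $b=\E f(R)$ and fix an integer $T\ge1$. We claim that for each $j\ge1$ there is a union $U_j$ of at most $(j-1)T$ independent copies of $R$ such that, if $B_j$ is the intersection of $j$ further independent copies,
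\begin{equation}\label{eq:peel}
\E f(B_j\mid U_j)\le b/T^{j-1}.
\end{equation}
For $j=1$, take $U_1=\emptyset$. Given $U_j$, draw fresh copies $R_1,\dots,R_T$ and let $W_t=U_j\cup R_1\cup\dots\cup R_t$. Adding the sets $B_j\cap R_t$ to $U_j$ one at a time, monotonicity and submodularity give
\[
f(B_j\mid U_j)\ge\sum_{t=1}^Tf(B_j\cap R_t\mid W_{t-1}).
\]
Some term therefore has expectation at most $b/T^j$. For this $t$, the set $B_j\cap R_t$ is independent of $W_{t-1}$ and is distributed as $B_{j+1}$. Taking $U_{j+1}=W_{t-1}$ proves the claim.

Now condition on $U_m$ and let $g=f(\cdot\mid U_m)$. The set $B_m$ is $k$-wise independent with marginals $p^{m-1}x$, whose sum is at most $np^m$. By (F3), (F1) and Proposition~\ref{prop:base},
\[
f^+(x)\le f(U_m)+p^{1-m}g^+(p^{m-1}x)\le f(U_m)+400\,(p^{1-m}+pN)\,\E[g(B_m)\mid U_m].
\]
Taking expectations, and using \eqref{eq:peel} and subadditivity,
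\[
f^+(x)\le(m-1)Tb+400\,(p^{1-m}+pN)\,b/T^{m-1}.
\]
The result follows with $T=\lceil(p^{1-m}+pN)^{1/m}\rceil$.
\end{proof}

\subsection{Small Marginals}\label{sec:small}

Propositions~\ref{prop:base} and~\ref{prop:large} already yield $\Gamma(n,k)=O(N^{1/3})$. To gain the logarithm, we use copies of $R$ that are slightly correlated with it. Throughout this subsection, $G$ is an integer and $R$ is $k$-wise independent with marginals $x$, where
\begin{equation}\label{eq:G}
G\ge2^{14},\qquad N\le\frac{G^3\ln G}{200},\qquad x_i\le\delta:=G^{-2}\ \text{ for all }i .
\end{equation}

\begin{definition}[Planted copy]
Let $Q$ be obtained by thinning $R$ at rate $\delta$. A planted copy $R'$ is drawn from the conditional distribution of $R$ given $Q$, independently of $R$ given $Q$.
\end{definition}

A planted copy has the same distribution as $R$ and contains $Q$. The next lemma shows that it reveals little about $R$, because the elements of $Q$ are hard to recognize among the other elements of $R'$.

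\begin{lemma}\label{lem:info}
The mutual information between $R$ and $R'$ satisfies $I(R;R')\le8n\delta^2$.
\end{lemma}

\begin{proof}
We may ignore elements with $x_i=0$. Let $\mu=\delta|x|$ and $\beta=\mu/h$. By \eqref{eq:G},
\[
\mu\le n\delta^2\le\frac{k\ln G}{200\,G},\qquad\beta\le\frac{3\ln G}{200\,G}.
\]
In particular, Lemma~\ref{lem:sparse} applies to $Q$.

The binary entropy of $t$ lies between $t\ln(1/t)$ and $t\ln(e/t)$. Since $t\ln(ez/t)$ is increasing for $t\le z$, indicators $W\le Z$ with $\E W\le a$, $\E Z\le z$ and $a\le z$ satisfy
\begin{equation}\label{eq:ent}
H(W\mid Z)\le a\ln(ez/a).
\end{equation}

As $R\to Q\to R'$ is a Markov chain, and $(R',Q)$ is distributed as $(R,Q)$,
\begin{equation}\label{eq:chain}
I(R;R')=I(R';Q)-I(R';Q\mid R)=H(Q)-2H(Q\mid R)+H(Q\mid R,R').
\end{equation}
We have $H(Q)\le\sum_i\delta x_i\ln(e/(\delta x_i))$ and $H(Q\mid R)\ge\mu\ln(1/\delta)$. Hence
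\begin{equation}\label{eq:first}
H(Q)-2H(Q\mid R)\le\sum_i\delta x_i\ln(e\delta/x_i)\le n\delta^2 .
\end{equation}
It remains to show that $H(Q\mid R,R')\le7\mu$. Let $E$ be the indicator of $|Q|>h$. Let $(Q^0,Q^1)$ equal $(Q,\emptyset)$ if $E=0$ and $(\emptyset,Q)$ if $E=1$. Then
\[
H(Q\mid R,R')\le H(E)+H(Q^1\mid R)+H(Q^0\mid E,R,R').
\]

For the first term, pairwise independence gives $\Pr[E=1]\le\E[|Q|(|Q|-1)]/h^2\le\beta^2$. Thus $H(E)\le\beta^2\ln(e/\beta^2)\le2\beta\le2\mu$.

For the second term, pairwise independence and Markov's inequality give $\Pr[i\in Q^1]\le\delta x_i\beta$. Applying \eqref{eq:ent} to the indicators of $i\in Q^1$ and $i\in R$,
\[
H(Q^1\mid R)\le\mu\beta\ln\frac{e}{\delta\beta}=\mu\big(\beta\ln(e/\beta)+2\beta\ln G\big)\le2\mu .
\]

For the third term, let $|A|\le h$, $\Pr[Q=A]>0$ and $i\notin A$. By the definition of thinning and Lemma~\ref{lem:sparse},
\[
\Pr[i\in R\mid Q=A]=\frac{1-\delta}{\delta}\cdot\frac{\Pr[Q=A\cup\{i\}]}{\Pr[Q=A]}\le\frac{1-\delta}{\delta}\cdot\frac{4\delta x_i}{1-\delta x_i}\le4x_i .
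\]
Let $Z_i$ indicate that $E=0$ and $i\in R\cap R'$. Separating the cases $i\in Q$ and $i\notin Q$, conditional independence gives $\E Z_i\le\delta x_i+4x_i^2\le5\delta x_i$. Applying \eqref{eq:ent} to the indicator of $i\in Q^0$ and to $Z_i$, we obtain $H(Q^0\mid E,R,R')\le\mu\ln(5e)\le3\mu$.

The three terms sum to at most $7\mu\le7n\delta^2$, and \eqref{eq:chain}--\eqref{eq:first} complete the proof.
\end{proof}

We also need the tail bound of \citet[Lemma 2.3]{BR94}. If $t\ge4$ is even and $X$ is a sum of $t$-wise independent $[0,1]$-valued variables, then for $a>0$,
\begin{equation}\label{eq:tail}
\Pr[|X-\E X|\ge a]\le8\Big(\frac{t\,\E X+t^2}{a^2}\Big)^{t/2}.
\end{equation}
For $t=2$, this follows from Chebyshev's inequality.

\begin{proposition}\label{prop:small}
Under \eqref{eq:G}, $f^+(x)\le3200\,G\,\E f(R)$.
\end{proposition}

\begin{proof}
Let $V=f^+(x)$ and $b=\E f(R)$, and suppose that $V>3200\,Gb$. Let $\tau=V/(kG)$, and for $A\subseteq[n]$ let $w_i(A)=\min\{f(i\mid A),\tau\}$.

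We first show that a fixed set of small value is very unlikely to make $R$ redundant. Fix $A$ with $f(A)\le V/4$. We claim that
\begin{equation}\label{eq:mean}
\sum_ix_iw_i(A)\ge V/2 .
\end{equation}
Let $g=f(\cdot\mid A)$ and $L=\{i:g(i)>\tau\}$. If $x(L)\ge kG$, the sum is at least $V$. Otherwise, Proposition~\ref{prop:base} gives $g^+(x|_L)\le400(1+G)b\le V/4$. By (F3) and (F2), $V\le f(A)+g^+(x|_L)+\sum_{i\notin L}x_ig(i)$, and \eqref{eq:mean} follows.

Thus $X=\sum_{i\in R}w_i(A)/\tau$ has mean at least $kG/2\ge k$. Applying \eqref{eq:tail} with $t=2h$ and $a=\E X/2$,
\begin{equation}\label{eq:rare}
\Pr\Big[\sum_{i\in R}w_i(A)\le V/4\Big]\le8\,(16/G)^h\le G^{-h/2}\le G^{-k/6}.
\end{equation}

Next we replace the fixed set by a union of planted copies. Conditionally on $R$, draw $G$ independent pairs $(Q_t,R'_t)$, each consisting of a thinning and its planted copy. Let
\[
S=\bigcup_tQ_t\ \subseteq\ U=\bigcup_tR'_t .
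\]
By subadditivity, $\E f(U)\le Gb$, so $\Pr[f(U)>V/4]\le1/4$. By conditional independence and Lemma~\ref{lem:info},
\[
I(R;U)\le\sum_tI(R;R'_t)\le\frac{8n}{G^3}\le\frac{k\ln G}{25}.
\]
Let $\mathcal B$ be the event that $f(U)\le V/4$ and $\sum_{i\in R}w_i(U)\le V/4$. If $R$ and $U$ were independent, $\mathcal B$ would have probability at most $G^{-k/6}$, by \eqref{eq:rare}. The data-processing inequality for relative entropy therefore gives
\[
\Pr[\mathcal B]\le\frac{I(R;U)+\ln2}{(k/6)\ln G}\le\frac6{25}+\frac3{14}<\frac12 .
\]
So $\sum_{i\in R}w_i(U)>V/4$ with probability at least $1/4$, and $\E\sum_{i\in R}f(i\mid U)\ge V/16$.

Finally, $S$ is a thinning of $R$ at rate $\epsilon=1-(1-\delta)^G\ge1/(2G)$. Given $R$, the event $i\in S$ is independent of $S\setminus\{i\}$. Using submodularity and $S\subseteq U$,
\[
b\ge\E f(S)\ge\E\sum_{i\in S}f(i\mid S\setminus\{i\})
=\epsilon\,\E\sum_{i\in R}f(i\mid S\setminus\{i\})
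\ge\epsilon\,\E\sum_{i\in R}f(i\mid U)\ge\frac{V}{32G}.
\]
This contradicts $V>3200\,Gb$.
\end{proof}

\subsection{Arbitrary Marginals}\label{sec:combine}

We can now assemble the upper bound. The elements are grouped by the size of their marginals, and the resulting bounds form geometric series.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $b=\E f(R)$, and let $G\ge2^{14}$ be the least integer with $N\le G^3\ln G/200$. Then $G=O((N/\ln(2N))^{1/3})$.

Let $E_0=\{i:x_i\le G^{-2}\}$. Proposition~\ref{prop:small}, applied to $R\cap E_0$, gives $f^+(x|_{E_0})=O(Gb)$.

For $p\in\{1,1/2,1/4,\dots\}$, let $E_p=\{i\notin E_0:p\le x_i<2p\}$. This set is empty unless $p>G^{-2}/2$. Thin $R\cap E_p$ so that its marginals on $E_p$ equal $p$. By (F1), $f^+(x|_{E_p})\le2f^+(p\one_{E_p})$. We apply Proposition~\ref{prop:large} with $m=2$ if $p\le N^{-2/5}$, and with $m=4$ otherwise:
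\[
f^+(x|_{E_p})=
\begin{cases}
O\big(p^{-1/2}+(pN)^{1/2}\big)\,b&\text{if }p\le N^{-2/5},\\[2pt]
O\big(p^{-3/4}+(pN)^{1/4}\big)\,b&\text{if }p>N^{-2/5}.
\end{cases}
\]
The bounds in the first line sum to $O(G+N^{3/10})\,b$, and those in the second to $O(N^{3/10})\,b$. By (F2), $f^+(x)=O(G+N^{3/10})\,b=O((N/\ln(2N))^{1/3})\,b$.
\end{proof}

\subsection{Contention Resolution}\label{sec:crs}

Consider a matroid with rank function $\rho$, and a random set $R$ whose marginals $x$ lie in the matroid polytope. A \emph{contention resolution scheme} knows the distribution of $R$, observes $R$, and selects a subset of $R$ that is independent in the matroid. It is \emph{$\alpha$-balanced} if it selects each $i$ with probability at least $\alpha x_i$. By \citet[Theorem 3.6]{Dughmi20}, such a scheme exists if and only if $\E\rho(R\cap F)\ge\alpha\,x(F)$ for every $F\subseteq[n]$.

\begin{corollary}\label{cor:crs}
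The largest balance that can be guaranteed for all matroids on $n$ elements and all $k$-wise independent sets with marginals in the matroid polytope is $\Theta\big((\ln(2N)/N)^{1/3}\big)$.
\end{corollary}

\begin{proof}
The function $f(S)=\rho(S\cap F)$ is monotone and submodular. Since $x$ is the marginal vector of a random independent set, $f^+(x)\ge x(F)$. Hence balance $1/\Gamma(n,k)$ is attainable. Conversely, the matroid of Proposition~\ref{prop:lower}, with $F=[n]$, allows balance at most $2\ell/r$. For bounded $N$, it suffices that the balance is at most $1$.
\end{proof}

\section{Unconstrained Maximization}\label{sec:unconstrained}

We now allow $f:2^{[n]}\to\mathbb R_+$ to be any nonnegative submodular function. The following result requires less than pairwise independence. It is enough that every pair of elements is often separated.

\begin{theorem}[Separating distributions]\label{thm:unconstrained}
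Let $n\ge2$. Suppose that $R$ has all marginals equal to $1/2$, and that $\Pr[|R\cap\{i,j\}|=1]\ge\lambda>0$ for all $i\ne j$. Then
\[
\E f(R)\ge\frac{\lambda}{72\sqrt{\ln n}}\,\max_Sf(S).
\]
\end{theorem}

The proof adds up $T=O(\log n)$ copies of $R$ with exponentially distributed weights. The value of the sum is at most that of $T$ copies, and at least that of independent Gaussian noise of size about $\sqrt T$.

\begin{proof}
Let $g(S)=f(S)-(1-|S|/n)f(\emptyset)-(|S|/n)f([n])$. Then $g$ is submodular, with $g(\emptyset)=g([n])=0$. On any random set with marginals $1/2$, the expectations of $f$ and $g$ differ by the same constant $(f(\emptyset)+f([n]))/2\ge0$. A uniformly random set $Y$ satisfies $\E f(Y)\ge\frac14\max_Sf(S)$ \citep{FMV11}. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\E g(R)\ge\frac{\lambda}{18\sqrt{\ln n}}\,\E g(Y).
\end{equation}

Consider the Lov\'asz extension $\hat g(z)=\int_{-\infty}^\infty g(\{i:z_i>\theta\})\,d\theta$ on $\mathbb R^n$. It is convex \citep{Lovasz83}. By its definition it is also Lipschitz, positively homogeneous, invariant under adding multiples of $\one$, and submodular with respect to coordinatewise maximum and minimum, and $\hat g(\one_S)=g(S)$.

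Let $\xi$ be a standard Gaussian vector and $K=\E\hat g(\xi)$. Jensen's inequality gives $\E g(Y)\ge\hat g(\frac12\one)=0$. Applied conditionally on the signs of $\xi$, it gives
\begin{equation}\label{eq:K}
K\ge2\sqrt{2/\pi}\;\E g(Y)\ge\E g(Y).
\end{equation}

For $v\ge0$, let $\Phi_v(z)=\E\hat g(z+\sqrt v\,\xi)$. For $v>0$ this function is smooth with bounded derivatives, and $\partial_v\Phi_v=\frac12\Delta\Phi_v$. Submodularity gives $W_{ij}:=-\partial_i\partial_j\Phi_v\ge0$ for $i\ne j$. Invariance under $\one$ implies that the rows of the Hessian sum to zero. Hence
\[
u^\top\nabla^2\Phi_v\,u=\sum_{i<j}W_{ij}(u_i-u_j)^2,\qquad\Delta\Phi_v=2\sum_{i<j}W_{ij}.
\]
Every subgradient $y$ of $\hat g$ satisfies $y\cdot\xi\le\hat g(\xi)$, by convexity and homogeneity. Gaussian integration by parts then gives, at every $z$,
\begin{equation}\label{eq:mass}
\Delta\Phi_v(z)=v^{-1/2}\,\E\big[\xi\cdot\nabla\hat g(z+\sqrt v\,\xi)\big]\le K/\sqrt v .
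\end{equation}

Let $T=\lceil8\ln n/\lambda\rceil$ and $\sigma^2=\lambda T/8$. Let $u_1,\dots,u_T$ be the indicator vectors of independent copies of $R$, and let $w_1,\dots,w_T$ be independent exponential variables with mean $1$, independent of the $u_t$. Put
\[
m=\sum_tu_t,\qquad Z=\sum_t(w_t-1)u_t,\qquad
\varphi(s)=\E\,\Phi_{(1-s)\sigma^2}(m+\sqrt s\,Z).
\]
The function $\varphi$ is continuous on $[0,1]$. Since $\E m$ is a multiple of $\one$, Jensen's inequality gives $\varphi(0)\ge\sigma K$. Convexity and homogeneity give
\[
\varphi(1)=\E\hat g\Big(\sum_tw_tu_t\Big)\le T\,\E g(R).
\]

We compare the two endpoints by differentiating. For $0<s<1$,
\[
\varphi'(s)=\E\Big[\frac1{2\sqrt s}\,Z\cdot\nabla\Phi-\frac{\sigma^2}2\,\Delta\Phi\Big],
\]
where $\Phi=\Phi_{(1-s)\sigma^2}$ is evaluated at $m+\sqrt s\,Z$. An exponential variable $w$ with mean $1$ satisfies $\E[(w-1)\phi(w)]=\E[w\phi'(w)]$ for smooth $\phi$ with bounded derivative. Applying this identity to each $w_t$ yields
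\[
\varphi'(s)=\frac12\,\E\sum_{i<j}W_{ij}\,(D_{ij}-2\sigma^2),\qquad
D_{ij}=\sum_tw_t\big(u_t(i)-u_t(j)\big)^2 .
\]

Let $\mathcal E$ be the event that $D_{ij}<2\sigma^2$ for some $i<j$. The separation assumption gives $\E e^{-D_{ij}}\le(1-\lambda/2)^T$, so
\[
\Pr[D_{ij}<\lambda T/4]\le e^{-\lambda T/4}\le n^{-2},
\]
and $\Pr[\mathcal E]\le1/2$. Off $\mathcal E$, every term of the sum in $\varphi'$ is nonnegative. On $\mathcal E$, we use $D_{ij}\ge0$ and \eqref{eq:mass}. This gives
\[
\varphi'(s)\ge-\Pr[\mathcal E]\,\frac{\sigma K}{2\sqrt{1-s}},
\]
and integrating gives $\varphi(1)\ge\varphi(0)-\sigma K/2\ge\sigma K/2$. As $T\le10\ln n/\lambda$,
\[
\E g(R)\ge\frac{\sigma K}{2T}=K\sqrt{\frac{\lambda}{32T}}\ge\frac{\lambda K}{18\sqrt{\ln n}}.
\]
Together with \eqref{eq:K}, this proves \eqref{eq:goal}.
\end{proof}

Pairwise independence gives $\lambda=1/2$. For each fixed $k$, \cite{CUV26} construct, for infinitely many $n$, a $k$-wise independent set with marginals $1/2$ and a nonnegative submodular $f$ for which $\E f(R)=O(1/\sqrt{\log n})\max_Sf(S)$. We thus have the following.

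\begin{corollary}
For each fixed $k\ge2$, every $k$-wise independent set with marginals $1/2$ attains an $\Omega(1/\sqrt{\log n})$ fraction of the maximum of every nonnegative submodular function, and this order cannot be improved.
\end{corollary}

Separation can be achieved with far fewer sets than pairwise independence requires.

\begin{corollary}\label{cor:universal}
For every $n\ge2$ there is a family $\mathcal F$ of at most $2\lceil16\ln n\rceil$ sets such that every nonnegative submodular $f$ satisfies
\[
\max_{S\in\mathcal F}f(S)\ge\frac1{288\sqrt{\ln n}}\,\max_Sf(S).
\]
\end{corollary}

\begin{proof}
Draw $q=\lceil16\ln n\rceil$ independent uniformly random sets. By Hoeffding's inequality, a given pair is separated by fewer than $q/4$ of them with probability at most $e^{-q/8}\le n^{-2}$. So some outcome separates every pair at least $q/4$ times. Let $\mathcal F$ consist of these sets and their complements, and apply Theorem~\ref{thm:unconstrained} with $\lambda=1/4$ to a uniformly random entry of this list.
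\end{proof}

\begin{thebibliography}{99}

\bibitem[Adamczyk et~al.(2026)]{AUV26}
Adamczyk, M., Ueltzen, R., and Vondr\'ak, J. (2026). Optimal universal sets for submodular functions. arXiv:2611.23637.

\bibitem[Agrawal et~al.(2012)]{ADSY12}
Agrawal, S., Ding, Y., Saberi, A., and Ye, Y. (2012). Price of correlations in stochastic optimization. \emph{Operations Research}, 60(1).

\bibitem[Alon et~al.(2003)]{AGM03}
Alon, N., Goldreich, O., and Mansour, Y. (2003). Almost $k$-wise independence versus $k$-wise independence. \emph{Information Processing Letters}, 88(3).

\bibitem[Alweiss et~al.(2021)]{ALWZ21}
Alweiss, R., Lovett, S., Wu, K., and Zhang, J. (2021). Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194(3).

\bibitem[Austrin and H{\aa}stad(2011)]{AH11}
Austrin, P. and H{\aa}stad, J. (2011). Randomly supported independence and resistance. \emph{SIAM Journal on Computing}, 40(1).

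\bibitem[Balcan and Harvey(2018)]{BH18}
Balcan, M.-F. and Harvey, N. J. A. (2018). Submodular functions: Learnability, structure, and optimization. \emph{SIAM Journal on Computing}, 47(3).

\bibitem[Bellare and Rompel(1994)]{BR94}
Bellare, M. and Rompel, J. (1994). Randomness-efficient oblivious sampling. In \emph{FOCS}.

\bibitem[Calinescu et~al.(2007)]{CCPV07}
Calinescu, G., Chekuri, C., P\'al, M., and Vondr\'ak, J. (2007). Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}.

\bibitem[Caragiannis et~al.(2021)]{CGLW21}
Caragiannis, I., Gravin, N., Lu, P., and Wang, Z. (2021). Relaxing the independence assumption in sequential posted pricing, prophet inequality, and random bipartite matching. In \emph{WINE}.

\bibitem[Chekuri et~al.(2026)]{CUV26}
Chekuri, C., Ueltzen, R., and Vondr\'ak, J. (2026). Universal set families for maximization of nonnegative submodular and XOS functions. arXiv:2609.19528.

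\bibitem[Chekuri et~al.(2014)]{CVZ14}
Chekuri, C., Vondr\'ak, J., and Zenklusen, R. (2014). Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43(6).

\bibitem[Dughmi(2020)]{Dughmi20}
Dughmi, S. (2020). The outer limits of contention resolution on matroids and connections to the secretary problem. In \emph{ICALP}. arXiv:1909.04268.

\bibitem[Dughmi et~al.(2024)]{DKP24}
Dughmi, S., Kalayci, Y. H., and Patel, N. (2024). Limitations of stochastic selection with pairwise independent priors. In \emph{STOC}. arXiv:2310.05240.

\bibitem[Feige et~al.(2011)]{FMV11}
Feige, U., Mirrokni, V. S., and Vondr\'ak, J. (2011). Maximizing non-monotone submodular functions. \emph{SIAM Journal on Computing}, 40(4).

\bibitem[Goemans et~al.(2009)]{GHIM09}
Goemans, M. X., Harvey, N. J. A., Iwata, S., and Mirrokni, V. (2009). Approximating submodular functions everywhere. In \emph{SODA}.

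\bibitem[Gupta et~al.(2024)]{GHKL24}
Gupta, A., Hu, J., Kehne, G., and Levin, R. (2024). Pairwise-independent contention resolution. In \emph{IPCO}. arXiv:2406.15876.

\bibitem[Lov\'asz(1983)]{Lovasz83}
Lov\'asz, L. (1983). Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer.

\bibitem[Mossel et~al.(2022)]{MNSZ22}
Mossel, E., Niles-Weed, J., Sun, N., and Zadik, I. (2022). A second moment proof of the spread lemma. Preprint.

\bibitem[Nourdin et~al.(2014)]{NPV14}
Nourdin, I., Peccati, G., and Viens, F. G. (2014). Comparison inequalities on Wiener space. \emph{Stochastic Processes and their Applications}, 124(4).

\bibitem[Ramachandra(2026)]{R26}
Ramachandra, A. (2026). Dimension dependent correlation gap bounds under restricted independence. arXiv:2609.02659.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

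\begin{proof}
Let $|A|\le h+1\le k$. If $y_i=0$ for some $i\in A$, both $\Pr[Q=A]$ and $\pi(A)$ vanish. Otherwise, put
\[
e_A=\Pr[Q=A\mid A\subseteq Q],\qquad e'_A=\prod_{i\notin A}(1-y_i).
\]
Then $\Pr[Q=A]/\pi(A)=e_A/e'_A$. Given $A\subseteq Q$, any $k-|A|$ of the remaining elements are independent, with their original marginals.

Suppose first that $|y|\le1/2$. Then $1/2\le e'_A\le1$ and $e_A\le1$, giving the upper bound. If $|A|\le h\le k-1$, a union bound gives $e_A\ge1-|y|\ge1/2$, and hence the lower bound.

Now suppose that $|y|>1/2$, so that $k>50$. Let $j=k-h-1\ge k/3$. The inclusion--exclusion expansions of $e_A$ and $e'_A$ agree up to order $j$. By the Bonferroni inequalities, both numbers lie between the partial sums of orders $j-1$ and $j$. Thus
\[
|e_A-e'_A|\le\frac{|y|^j}{j!}\le\Big(\frac{e|y|}{j}\Big)^j\le\Big(\frac{3e}{100}\Big)^{k/3}\le\frac12\,4^{-k/100}.
\]
Since $1-y_i\ge4^{-y_i}$ for $y_i\le1/2$, we have $e'_A\ge4^{-k/100}$. Hence $1/2\le e_A/e'_A\le3/2$.
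\end{proof}

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}

\begin{proof}
Draw $A_1,\dots,A_M$ independently from the product distribution $\pi$ with all marginals $p$. We show that each property fails with probability at most $1/4$. Note that $\ell\ge8\ln M$ and $1/N\le p\le1/2$.

For property 1, the Chernoff bound gives $\Pr[|A_j|>2r]\le e^{-r/3}$, and $Me^{-r/3}\le Me^{-\ell/3}\le1/4$.

For property 2, fix $J$ with $1\le t=|J|\le2s\le6r/\ell$. Then
\[
\sum_{j\in J}|A_j|-|A(J)|=\sum_{i=1}^n(d_i-1)_+,
\]
where the $d_i$ are independent binomial variables with parameters $t$ and $p$. Since $tp\le6r^2/(\ell n)\le1$,
\[
\E\,e^{(d_i-1)_+}\le1+\sum_{a\ge2}e^{a-1}\frac{(tp)^a}{a!}\le e^{5t^2p^2}.
\]
Moreover, $5ntp^2\le30r^3/(\ell n)\le\ell/4$. So the sum exceeds $\ell t/2$ with probability at most $e^{-\ell t/4}\le M^{-2t}$. A union bound over $J$ gives failure probability at most $\sum_{t\ge1}M^{-t}\le1/4$.

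For property 3, consider the functions
\[
\chi_S(A)=\prod_{i\in S}\frac{\one_{i\in A}-p}{\sqrt{p(1-p)}},
\]
which are orthonormal under $\pi$. A distribution is $k$-wise independent with marginals $p$ if and only if $\chi_S$ has mean zero for all $1\le|S|\le k$. There are at most $(eN)^k$ such sets $S$, and each satisfies $|\chi_S|\le N^{k/2}$. Let $\nu$ be the empirical distribution of the blocks, and let $a_S$ be the mean of $\chi_S$ under $\nu$. Then $\E|a_S|\le M^{-1/2}\le N^{-3k}$, so
\[
\E\sum_{1\le|S|\le k}|a_S|\,\|\chi_S\|_\infty\le(eN^{-3/2})^k\le\frac1{4N}.
\]
With probability at least $3/4$, the sum is thus at most $1/N$. In that case, define
\[
\Pr[R=A]=\frac{1}{1+1/N}\bigg(\nu(A)+\pi(A)\Big(\frac1N-\sum_{1\le|S|\le k}a_S\chi_S(A)\Big)\bigg).
\]
The term multiplying $\pi(A)$ is nonnegative. By orthonormality, these probabilities sum to one and give $\chi_S$ mean zero for all $1\le|S|\le k$. The set $R$ is a block with probability at least $1/(1+1/N)\ge1-1/N$.
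\end{proof}

\end{document}
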